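\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,xspace,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\wPN}{\ensuremath{\omega}PN\xspace}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\eff}{\mathit{effect}}
\newcommand{\expsp}{\textsc{ExpSpace}\xspace}

\title{Termination of $\omega$-Petri nets without integer programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, elementary proof of the theorem of Geeraerts,
  Heu{\ss}ner, Praveen and Raskin that termination of $\omega$-Petri nets
  is \expsp-complete. Their proof, like Rackoff's for plain nets, shortens
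  the repeated part of an execution by means of a theorem on small
  solutions of integer programs. We replace this step by one identity,
  which cancels cycles against each other, one place at a time. We also
  dispense with their threshold semantics: a place filled by an
  $\omega$-arc and a place that holds many tokens become the same case of
  a single induction.
\end{abstract}

\section{Introduction}

In this paper, we revisit the termination problem for $\omega$-Petri nets
(\wPN), the model of Geeraerts, Heu{\ss}ner, Praveen and
Raskin~\cite{GHPR} in which an arc labeled $\omega$ moves an arbitrary
finite number of tokens. As an illustration, in the spirit of their
thread-creation example, consider a server that owns one ticket. The action
\texttt{load} spends a ticket to fill a queue with any number of jobs, and
\texttt{serve} removes one job. This system terminates, although its
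executions are not bounded in length. If we add an action \texttt{renew}
that trades five jobs for a ticket, it no longer terminates. A decision
procedure must therefore tell an arbitrarily large supply of tokens from
one that can be renewed forever.

The main complexity result of~\cite{GHPR} (Theorem~2 of the arXiv version)
is that termination of \wPN is \expsp-complete. Our contribution is a
simpler proof of this theorem, for nets with both kinds of $\omega$-arcs
and with numbers written in binary. First, in Section~\ref{sec:nets}, we
describe infinite executions by \emph{lassos}, which consist of a prefix
and a loop of nonnegative effect. Second, in Section~\ref{sec:walks}, we
shorten loops. This is where the usual argument sets up an integer program
and imports a bound on its solutions. We observe instead that a loop may be
copied as often as we like, and that enough copies can be regrouped
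\emph{explicitly} into small pieces that each have nonnegative effect.
Finally, in Section~\ref{sec:lassos}, we shorten lassos by one induction
and deduce the theorem. Table~\ref{tab:compare} compares the two proofs.
The upper bound uses three outside facts: Dickson's lemma, Euler tours and
Savitch's theorem. The lower bound rests, as usual, on Lipton's theorem.

\begin{table}[t]
  \caption{The ingredients of the two proofs of the upper bound.}
  \label{tab:compare}
  \centering\small
  \begin{tabular}{|l||p{.40\linewidth}|p{.34\linewidth}|}
    \hline
    & In \cite[Section 5]{GHPR} & Here\\
    \hline\hline
    Abstraction & threshold semantics, two threshold functions, two
      rounding maps & the $\omega$-semantics alone\\\hline
    Loop & loop removal, an integer program with a $0/1$ encoding of
      $\omega$, the Borosh--Treybig theorem, loop reinsertion
      & identity~\eqref{eq:pair} and an Euler tour\\\hline
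    Prefix & separate simulation of threshold runs by concrete runs
      & cutting out repetitions\\\hline
    Bound & three recursively defined functions and a growth lemma
      & $L_{i+1}=L_i^{\,c}$\\\hline
  \end{tabular}
\end{table}

\paragraph{Related works}
The induction on the number of places in Section~\ref{sec:lassos}, and the
decomposition of a loop into simple cycles, are due to
Rackoff~\cite{Rac78}. He bounds the multiplicities of the cycles with the
theorem of Borosh and Treybig~\cite{BT76}. Later refinements and extensions
keep this scheme~\cite{RY86,Hab97,AH09,Dem10}, and bounds on integer
solutions remain among the tools of the recent analysis~\cite{CGOSZ26}.
Deducing the theorem from such results would only move the work into them.

From~\cite{GHPR} we take the $\omega$-semantics and the observation that
$\omega$-input arcs can be ignored. Lemma~\ref{lem:lasso} is a variant of
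their characterisation by self-covering executions, and we prove it anew.
The remark that a single $\omega$-output pays for a whole loop is also used
there, following Br\'azdil, Jan\v{c}ar and Ku\v{c}era~\cite{BJK10}.

The closest relative of Lemma~\ref{lem:walk} is Leroux's bound on closed
walks of effect zero that use every edge of a graph~\cite{Ler13}. He too
works with Euler tours and marks ignored places by an infinite value, but
he gets his bound from Pottier's theorem on linear Diophantine systems. Our
pairing of a gaining piece with a losing piece is the basic step of
Fourier--Motzkin elimination~\cite{Sch86}, familiar in net theory from the
computation of semiflows~\cite{MS82}. We claim no novelty for that step,
only for its use in place of integer programming in Rackoff's argument,
which we have not seen elsewhere.

\medskip\noindent\textbf{Remark}: the routine proof of
Lemma~\ref{lem:lasso} is in Appendix~\ref{app:lasso}. For $d$ places, our
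argument gives a factor $2^{\Oh(d^2)}$ in the space bound,
where~\cite{GHPR} has $2^{\Oh(d\log d)}$. The theorem does not depend on
this difference, and Appendix~\ref{app:sharp} recovers the sharper factor
in a few more lines.

\section{$\omega$-Petri nets and lassos}\label{sec:nets}

We let $a<\omega$ and $\omega+a=a+\omega=\omega+\omega=\omega$ for every
integer $a$. Vectors are added and compared componentwise.

\paragraph{Syntax}
An \wPN $\Nn=\langle P,T,m_0\rangle$ has a finite set $P$ of \emph{places},
a finite set $T$ of \emph{transitions} and an initial marking $m_0$. A
\emph{marking} is a vector in $\NN^P$, and an \emph{$\omega$-marking} is a
vector in $(\NN\cup\{\omega\})^P$. Each transition $t$ carries input and
output weights $I(t),O(t)\in(\NN\cup\{\omega\})^P$. Throughout, $d=|P|\ge1$,
and $R$ is the maximum of $2$, $|T|$ and all finite weights.

\paragraph{Semantics}
For markings $m$ and $m'$, we write $m\xrightarrow{t}m'$ if for every place
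$p$ there are $i,o\in\NN$ with $i\le m(p)$ and $m'(p)=m(p)-i+o$, where
$i=I(t)(p)$ unless $I(t)(p)=\omega$, and $o=O(t)(p)$ unless
$O(t)(p)=\omega$. An \emph{execution} is a sequence of such steps starting
at $m_0$.

The \emph{$\omega$-semantics} makes the most generous choice at each step.
Let the \emph{guard} $g(t)$ be $I(t)$ with every $\omega$ replaced by $0$,
and let $\eff(t)=O(t)-g(t)$. Each entry of $\eff(t)$ is $\omega$ or lies in
$[-R,R]$. The effect of a sequence of transitions is the sum of their
effects. For an $\omega$-marking $m\ge g(t)$, we write
$m\xrightarrow{t}_\omega m+\eff(t)$. A sequence is \emph{enabled} at $m$ if
it labels consecutive $\to_\omega$ steps from $m$. Two facts follow
directly from the definitions.
\begin{description}
\item[Monotonicity.] A sequence enabled at $m$ is enabled at every
  $m'\ge m$.
\item[Reserve.] If a place holds at least $Rk$ tokens, then it satisfies
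  the guards of the next $k$ transitions, whichever they are.
\end{description}

\paragraph{Problem}
The \emph{termination problem} is to decide whether a given \wPN has no
infinite execution. We use the following witnesses for a negative answer.

\begin{definition}
  A \emph{lasso} of an $\omega$-marking $m$ is a pair $(u,v)$ of finite
  sequences of transitions such that $v$ is nonempty, $uv$ is enabled at
  $m$, and $\eff(v)\ge\zero$. Its \emph{length} is $|uv|$.
\end{definition}

The condition $\eff(v)\ge\zero$ concerns all places, including those marked
$\omega$. By monotonicity, the infinite sequence $uvvv\cdots$ is enabled at
$m$. Hence every $\omega$-marking that it visits has a lasso, with the same
loop $v$.

\begin{example}
  Write the markings of the server as
  $\langle\text{tickets},\text{jobs}\rangle$. We have
  $\langle1,0\rangle\xrightarrow{\mathtt{load}}_\omega
  \langle0,\omega\rangle\xrightarrow{\mathtt{serve}}_\omega
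  \langle0,\omega\rangle$, but $(\mathtt{load},\mathtt{serve})$ is not a
  lasso, since $\eff(\mathtt{serve})=\langle0,-1\rangle$. The pair
  $(\varepsilon,\mathtt{load}\ \mathtt{renew})$ is a lasso, whose loop has
  effect $\langle0,\omega\rangle$.
\end{example}

\begin{lemma}\label{lem:lasso}
  $\Nn$ has an infinite execution iff $m_0$ has a lasso.
\end{lemma}

\section{A pairing argument for closed walks}\label{sec:walks}

In this section, we consider a directed multigraph whose edges are labeled
by transitions. The effect of a walk, or of a multiset of edges, is the sum
of the effects of its labels. We want to shorten a closed walk of
nonnegative effect. Let us first see the idea on an example.

\begin{example}
  Take one vertex with two loops $y$ and $z$, of effects
  $\langle2,-1\rangle$ and $\langle-3,2\rangle$. The walk $y^{1000}z^{600}$
  has effect $\langle200,200\rangle$. To cancel the losses on the first
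  place, we pack all the $z$'s into pieces $3y+2z$, of effect
  $\langle0,1\rangle$. Some $y$'s are left over. To cancel their losses on
  the second place, we join each of them to one such piece and get $4y+2z$,
  of effect $\langle2,0\rangle$. Every piece now has nonnegative effect,
  and the sizes of the pieces owe nothing to the numbers $1000$ and $600$.
\end{example}

A \emph{circulation} is a finite multiset of edges that enters each vertex
as often as it leaves it. Its \emph{size} is its number of edges, counted
with multiplicity. Sums of circulations are circulations. Euler's theorem
states that a circulation whose edges form a connected graph is the
multiset of edges of a closed walk, which may start at any vertex of that
graph.

\begin{lemma}\label{lem:walk}
  Let $w$ be a nonempty closed walk that uses at most $n$ distinct edges
  and satisfies $\eff(w)\ge\zero$. Then there is a nonempty closed walk
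  $w'$ from the same vertex with $\eff(w')\ge\zero$ and
  $|w'|\le n(2Rn)^{2^d}$.
\end{lemma}

\begin{proof}
  Let $x$ be the multiset of edges of $w$. Let $q_1,\dots,q_r$ be the
  places on which $\eff(w)$ is finite. On these places, every edge of $w$
  has its effect in $[-R,R]$. Put $K_0=n$ and $K_{k+1}=2RK_k^2$, so that
  $2RK_k=(2Rn)^{2^k}$. We show the following for $k=0,\dots,r$.
  \begin{quote}
    \emph{Some positive integer multiple of $x$ is a sum of circulations,
    called pieces, each of which has size at most $K_k$ and nonnegative
    effect on $q_1,\dots,q_k$.}
  \end{quote}
  For $k=0$, split $w$ into simple cycles.

  To pass from $k$ to $k+1$, list (with repetitions) the pieces $y_i$ that
  have an effect $a_i>0$ on $q_{k+1}$ and the pieces $z_j$ that have an
  effect $-b_j<0$ on $q_{k+1}$. Note that $a_i,b_j\le RK_k$. Let
  $A=\sum_ia_i$ and $B=\sum_jb_j$. Since $\eff(x)(q_{k+1})\ge0$, we have
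  $A\ge B$. If $B=0$, keep the pieces as they are. Otherwise, take $A$
  copies of every piece, and regroup the copies of the $y_i$ and $z_j$
  according to the identity
  \begin{equation}\label{eq:pair}
    A\sum_iy_i+A\sum_jz_j
    \;=\;\sum_{i,j}\,(b_jy_i+a_iz_j)\;+\;(A-B)\sum_iy_i .
  \end{equation}
  Each new piece $b_jy_i+a_iz_j$ has effect $0$ on $q_{k+1}$, nonnegative
  effect on $q_1,\dots,q_k$, and size at most $2RK_k^2=K_{k+1}$. Every
  other piece is a copy of an old one whose effect on $q_{k+1}$ is
  nonnegative. This proves the claim.

  Now take $k=r$. For each distinct edge of $w$, choose a piece that
  contains it, and add up the chosen pieces. The sum is a circulation of
  size at most $nK_r\le n(2Rn)^{2^d}$ that has the same set of edges as
  $w$. Euler's theorem turns it into a closed walk $w'$ from the first
  vertex of $w$. The effect of $w'$ is nonnegative on $q_1,\dots,q_r$. On
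  any other place, some edge of $w$ has effect $\omega$, and hence so does
  $w'$.
\end{proof}

\section{From short closed walks to short lassos}\label{sec:lassos}

Let us now run Rackoff's induction directly on $\omega$-markings. Either
the finite places stay small forever, and the loop is a closed walk in a
small graph, or one of them becomes large, and we may treat it as $\omega$.
It does not matter whether it became large gradually or through an
$\omega$-arc. Define
\[
  c=(2d+3)(2^d+1),\qquad L_0=R,\qquad L_{i+1}=L_i^{\,c}.
\]

\begin{lemma}\label{lem:short}
  If an $\omega$-marking with fewer than $i$ finite entries has a lasso,
  then it has one of length at most $L_i$.
\end{lemma}

\begin{proof}
  The statement is vacuous for $i=0$. Assume it for $i$, and write $L=L_i$
  and $n=L^{2d+1}$. Note that $2\le R\le L$. Let $(u,v)$ be a lasso of an
  $\omega$-marking $m$ whose set $F$ of finite places has at most $i$
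  elements.

  Call an $\omega$-marking \emph{small} if it is less than $RL$ on every
  place of $F$ and equal to $\omega$ elsewhere. Let $G$ be the graph of the
  small $\omega$-markings and the $\to_\omega$ steps between them. It has
  at most $(RL)^d\le n$ vertices and at most $|T|(RL)^d\le n$ edges.
  Consider the run of $uvvv\cdots$ from $m$. The places outside $F$ stay at
  $\omega$ along this run.

  \smallskip\noindent\emph{Case 1: the run visits an $\omega$-marking that
  is not small.} Let $m'$ be the first one, so that $RL\le m'(p)\le\omega$
  for some $p\in F$. By cutting out the segments between repeated
  $\omega$-markings, we get a sequence $u_0$ of length at most $n$ that
  leads from $m$ to $m'$. Let $m''$ be $m'$ with the entry of $p$ set to
  $\omega$. It has fewer than $i$ finite entries, and it has a lasso
  because $m'$ has one. By induction, $m''$ has a lasso $(u',v')$ of length
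  at most $L$. By the reserve property for $p$, this is also a lasso of
  $m'$. So $(u_0u',v')$ is a lasso of $m$, of length at most $n+L\le L^c$.

  \smallskip\noindent\emph{Case 2: the run stays in $G$.} Then $\eff(v)$ is
  zero on $F$, since a positive entry would eventually push its place to
  $RL$ or above. So $v$ labels a closed walk of $G$ from $m'=m+\eff(u)$.
  Let $v'$ be the label of the closed walk given by Lemma~\ref{lem:walk},
  and let $u_0$ be the label of a shortest path from $m$ to $m'$ in $G$.
  Since $u_0v'$ labels a walk of $G$ from $m$, it is enabled at $m$. So
  $(u_0,v')$ is a lasso of $m$, of length at most
  \[
    n+n(2Rn)^{2^d}\;\le\;(2Rn)^{2^d+1}\;\le\;(L^{2d+3})^{2^d+1}\;=\;L^c.
    \qedhere
  \]
\end{proof}

\begin{theorem}[Geeraerts, Heu{\ss}ner, Praveen and Raskin]\label{thm:main}
  Deciding whether an \wPN terminates is \expsp-complete.
\end{theorem}

\begin{proof}
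  \emph{Upper bound.} By Lemmas~\ref{lem:lasso} and~\ref{lem:short}, $\Nn$
  has an infinite execution iff $m_0$ has a lasso of length at most
  $L_{d+1}=R^{c^{d+1}}$. A nondeterministic machine guesses $u$ and then
  $v$, one transition at a time, checking each guard. It stores a step
  counter, the current $\omega$-marking, and the effect of the part of $v$
  guessed so far. It rejects after more than $L_{d+1}$ steps, and accepts
  if $v$ is nonempty and $\eff(v)\ge\zero$. Each of the $2d+1$ stored
  values is $\omega$ or an integer of absolute value at most
  $\max_pm_0(p)+RL_{d+1}$. Since $\log L_{d+1}=2^{\Oh(d^2)}\log R$,
  exponential space suffices. By Savitch's theorem~\cite{Sav70},
  nondeterministic exponential space equals \expsp, which is closed under
  complement.

  \emph{Lower bound.} Lipton~\cite{Lip76} (see also~\cite{Esp98}) proved
  that it is \expsp-hard to decide, given a Petri net without
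  $\omega$-arcs and a marking $m$, whether some marking $m'\ge m$ is
  reachable. Given such a net, add an empty place \emph{fuel}, from which
  every original transition now takes one token. Add a place holding one
  token, and a transition that consumes this token and has an
  $\omega$-output on \emph{fuel}. Finally, add a transition $t_m$ with
  $I(t_m)=O(t_m)=m$, and weight $0$ on the new places. In any execution,
  the transitions other than $t_m$ fire finitely often. So an infinite
  execution fires $t_m$, and some $m'\ge m$ is reachable in the given net.
  Conversely, if such an $m'$ is reachable, we can produce enough fuel to
  reach it and then fire $t_m$ forever.
\end{proof}

The proof of the theorem is now complete. The next statement only sharpens
the dependence on the number of places.

\begin{proposition}\label{prop:sharp}
  Lemma~\ref{lem:short} also holds with $c=3d^2+7d+3$, for which
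  $\log L_{d+1}=2^{\Oh(d\log d)}\log R$.
\end{proposition}

\appendix

\section{Proof of Lemma~\ref{lem:lasso}}\label{app:lasso}

\noindent\textit{$\Nn$ has an infinite execution iff $m_0$ has a lasso.}

\begin{proof}
  Let $m_0\xrightarrow{t_1}m_1\xrightarrow{t_2}\cdots$ be an infinite
  execution. By Dickson's lemma, which holds for every infinite sequence in
  $\NN^P$, there are $i<j$ with $m_i\le m_j$. Let $u=t_1\cdots t_i$ and
  $v=t_{i+1}\cdots t_j$. Every step satisfies $m_{k-1}\ge g(t_k)$ and
  $m_k\le m_{k-1}+\eff(t_k)$. Hence $uv$ is enabled at $m_0$, and
  $m_i\le m_j\le m_i+\eff(v)$. As $m_i$ is finite, $\eff(v)\ge\zero$.

  Conversely, let $(u,v)$ be a lasso of $m_0$. Let every $\omega$-input arc
  take no token and every $\omega$-output arc give $R|uv|$ tokens. With
  these choices, $uv$ can be fired from $m_0$: each place evolves as in the
  $\omega$-semantics until it first receives an $\omega$-output, and the
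  reserve property applies from then on. Firing $v$ changes a place $p$ by
  $\eff(v)(p)\ge0$ if this value is finite, and by at least
  $R|uv|-R|v|\ge0$ otherwise. So $v$ can be repeated forever.
\end{proof}

\section{Proof of Proposition~\ref{prop:sharp}}\label{app:sharp}

\noindent\textit{Lemma~\ref{lem:short} also holds with $c=3d^2+7d+3$.}

\begin{proof}
  We find smaller pieces for the last paragraph of the proof of
  Lemma~\ref{lem:walk}. Restrict all effects to $q_1,\dots,q_r$, split $w$
  into simple cycles, and let $C$ be one of them. Since $\eff(w)\ge\zero$,
  the vector $-\eff(C)$ is a nonnegative combination of effects of these
  cycles and of negated unit vectors. Carath\'eodory's
  theorem~\cite[Corollary~7.1i]{Sch86} states that a nonnegative
  combination of vectors is also a nonnegative combination of linearly
  independent ones among them. Let these be $v_1,\dots,v_s$, where
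  $s\le d$. Cramer's rule gives
  \[
    D\cdot\eff(C)+D_1v_1+\dots+D_sv_s=\zero,
  \]
  where $D\ge1$ and the $D_j\ge0$ are absolute values of determinants of
  order $s$ with integer entries in $[-Rn,Rn]$ (and $D=1$ if $s=0$). They
  are thus at most $(dRn)^d$. Take $D$ copies of $C$ and, whenever $v_j$ is
  the effect of one of the cycles, $D_j$ copies of that cycle. This piece
  contains $C$, has nonnegative effect, and has size at most
  $(d+1)n(dRn)^d$.

  Hence Lemma~\ref{lem:walk} holds with the bound $(d+1)n^2(dRn)^d$. In the
  proof of Lemma~\ref{lem:short} we have $n=L^{2d+1}$, $R\le L$ and
  $d+1\le L^d$, so this bound is at most $L^{3d^2+7d+2}$. Both cases then
  give a lasso of length at most $L^{3d^2+7d+3}$.
\end{proof}

\end{document}
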